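\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fg}{F_{\mathrm{GUE}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp asymptotics for the moments and tails of the stationary O'Connell-Yor polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noack and Sosoe \cite{NS} bounded the $p$-th central moment of the free energy of the stationary O'Connell-Yor polymer by $Cn^{p/3+\epsilon}$, and the $p$-th annealed moment of the first jump time $s_0$ by $Cn^{2p/3+\epsilon}$. Landon and Sosoe later removed the $\epsilon$.

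We determine both $L^p$ norms up to a factor $1+o(1)$ as $n$ and $p$ tend to infinity, with no condition on their relative size. We also find the exact moderate and large deviation rates of $s_0$, whose cubic tail has constant $8/27$ in KPZ units. Finally, we show that the lower tail of the free energy, stationary or point-to-point, has the Tracy-Widom constant $1/12$ in the whole moderate deviation range.
\end{abstract}

\section{Introduction}
Let $B_0,B_1,\ldots$ be independent two-sided Brownian motions. For $n\ge1$ and $s_0<s_n$, the point-to-point partition function of O'Connell and Yor \cite{OY} is
\[Z_n(s_0,s_n)=\int_{s_0<s_1<\cdots<s_n}e^{\sum_{j=1}^n(B_j(s_j)-B_j(s_{j-1}))}\,\dd s_1\cdots\dd s_{n-1}.\]
We write $Z_{n,t}=Z_n(0,t)$. The stationary partition function with parameter $\theta>0$ is
\begin{equation}\label{eqn: stat}
Z^\theta_{n,t}=\int_{-\infty}^t e^{\theta s_0-B_0(s_0)}Z_n(s_0,t)\,\dd s_0 .
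\end{equation}
Normalizing the integrand gives the quenched law of the jump times $s_0,\ldots,s_{n-1}$. Its average over the environment is the annealed law $\PP^\theta$. Let $\psi_k=(\log\Gamma)^{(k+1)}$. The model is called stationary because of the following Burke property.

\begin{proposition}[\cite{OY}, see also {\cite[Section 3]{SV}}]\label{prop: burke}
For $n\ge1$ and $t\ge0$,
\[\log Z^\theta_{n,t}=\theta t-B_0(t)+r_1+\cdots+r_n,\]
where the $e^{-r_j}$ are independent gamma variables with parameter $\theta$. The process $(\log Z^\theta_{n,y}-\log Z^\theta_{n,0})_{0\le y\le t}$ is a Brownian motion with drift $\theta$, independent of $(r_1,\ldots,r_n)$.
\end{proposition}

In particular, the centered free energy is
\[F:=\log Z^\theta_{n,t}-\mu,\qquad \mu:=\theta t-n\psi_0(\theta).\]
We fix $\theta$ and $A$, and work in the characteristic direction
\begin{equation}\label{eqn: char}
|t-n\psi_1(\theta)|\le An^{2/3}.
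\end{equation}

Sepp\"al\"ainen and Valk\'o \cite{SV} identified $n^{1/3}$ and $n^{2/3}$ as the scales of $F$ and $s_0$. Imamura and Sasamoto \cite{IS} found the Baik-Rains limit law of $F$. The main theorem of Noack and Sosoe \cite{NS} states that, for all $p,\epsilon>0$,
\begin{equation}\label{eqn: NS}
\E[|F|^p]\le C(\epsilon,\theta,p)n^{p/3+\epsilon},\qquad \E^\theta[|s_0|^p]\le C(\epsilon,\theta,p)n^{2p/3+\epsilon}.
\end{equation}

The closest earlier results are due to Landon and Sosoe \cite{LS1,LS2}. For moderate deviations they proved $\PP(|F|>sn^{1/3})\le Ce^{-cs^{3/2}}$ and $\PP^\theta(|s_0|>sn^{2/3})\le Ce^{-cs^3}$, which removes the $\epsilon$ in \eqref{eqn: NS}. See \cite{EGO} for moments at zero temperature. They also showed that the lower tail of $\log Z_{n,t}$ at depth $sn^{1/3}$ is at most $Ce^{-cs^3}$ for $s\le cn^{2/3}/\log n$, and at least $ce^{-Cs^3}$ for $s\le cn^{2/3}/(\log n)^2$. Their starting point is an identity of Rains \cite{R}, in the form given by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}.

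Exact rates are well understood for upper tails. See \cite{J} for large deviations in this model, \cite{EJS} for last passage percolation, and the account of Xie's thesis in \cite{LS1} for lattice polymers. For lower tails, the constant $1/12$ is known for the KPZ equation \cite{CG}, and it is predicted for the log-gamma polymer in \cite{CM}. To our knowledge, neither the lower tail constant nor the tail constant of $s_0$ had been obtained for the O'Connell-Yor polymer.

\subsection{Main Results}
Set
\[\sigma=(-\psi_2(\theta)/2)^{1/3},\qquad c_\theta=\begin{cases}\theta^2/4,&\theta\le2,\\ \theta-1,&\theta\ge2.\end{cases}\]
For $v\ge0$, define
\begin{align}
J(v)&=\sup_{0\le\lambda<\theta}\big(\lambda v-\Lambda(\lambda)\big),\qquad
\Lambda(\lambda)=\log\frac{\Gamma(\theta-\lambda)}{\Gamma(\theta)}+\lambda\psi_0(\theta)-\frac{\lambda^2}{2}\psi_1(\theta),\nonumber\\
I_\pm(v)&=\sup_{0\le\lambda\le1,\ d\ge0}\ \int_0^\lambda\!\!\int_0^d\Big(v-\big|\psi_1(\theta\pm(r+r'))-\psi_1(\theta)\big|\Big)\,\dd r'\,\dd r.\label{eqn: I}
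\end{align}
For $I_-$, the supremum is restricted to $\lambda+d<\theta$. We write $\|\cdot\|_p$ for the annealed $L^p$ norm, $x^\pm=\max\{\pm x,0\}$, and $a\sim b$ if $a/b\to1$.

\begin{theorem}\label{thm: moments}
Assume \eqref{eqn: char}, and let $n\to\infty$ and $p\to\infty$ in any manner. Then
\begin{equation}\label{eqn: main}
\|F\|_p\sim\sup_{x>0}\,xe^{-nJ(x/n)/p},\qquad \|s_0\|_p\sim\sup_{x>0}\,xe^{-nI_-(x/n)/p}.
\end{equation}
In particular, if $p=o(n)$, then
\begin{equation}\label{eqn: main-explicit}
\|F\|_p\sim\sigma\Big(\frac pe\Big)^{2/3}n^{1/3},\qquad \|s_0\|_p\sim\sigma^2\Big(\frac{9p}{e}\Big)^{1/3}n^{2/3}.
\end{equation}
If $p/n\to\infty$, then $\|F\|_p\sim p/(e\theta)$ and $\|s_0\|_p\sim p/(ec_\theta)$. Moreover, if $p=o(n^2)$, then
\begin{equation}\label{eqn: main-negative}
\|F^-\|_p\sim\sigma\Big(\frac{4p}{e}\Big)^{1/3}n^{1/3}.
\end{equation}
\end{theorem}

Since the limit is joint, the ratios in \eqref{eqn: main} are bounded once $n$ and $p$ exceed a constant. Thus Theorem \ref{thm: moments} contains \eqref{eqn: NS} with $\epsilon=0$. It follows from two results on tails. Put $\bar s_0=s_0-t+n\psi_1(\theta)$.

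\begin{theorem}\label{thm: jump}
For all $n\ge1$ and $t,u>0$,
\begin{equation}\label{eqn: jump-upper}
\PP^\theta(\pm\bar s_0>u)\le e^{-nI_\pm(u/n)}.
\end{equation}
Let $n\to\infty$ and $u/n^{2/3}\to\infty$. For the sign $+$, assume also that $\limsup u/n<\psi_1(\theta)$. Then
\begin{equation}\label{eqn: jump-sharp}
\log\PP^\theta(\pm\bar s_0>u)\sim-nI_\pm(u/n).
\end{equation}
In particular, if $w\to\infty$ and $w=o(n^{1/3})$, then
\[\log\PP^\theta(\pm\bar s_0>2\sigma^2n^{2/3}w)\sim-\tfrac{8}{27}w^3.\]
\end{theorem}

The extra assumption reflects the deterministic bound $\bar s_0<n\psi_1(\theta)$. The constant $8/27=0.296\ldots$ is consistent with the numerical value $0.295$ usually quoted for the scaling function of Pr\"ahofer and Spohn \cite{PS}. See \cite{MT} for the relation of that function to polymers.

\begin{theorem}\label{thm: tails}
Assume \eqref{eqn: char}, and let $n\to\infty$ and $x/n^{1/3}\to\infty$. Then
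\begin{equation}\label{eqn: upper-tail}
\log\PP(F>x)\sim-nJ(x/n).
\end{equation}
If in addition $x=o(n)$, then
\begin{equation}\label{eqn: lower-tail}
\log\PP(F\le-x)\sim\log\PP(\log Z_{n,t}\le\mu-x)\sim-\frac{x^3}{12\sigma^3n}.
\end{equation}
\end{theorem}

The new statement here is \eqref{eqn: lower-tail}. We prove \eqref{eqn: upper-tail} by the method of \cite{EJS}.

\begin{remark}
We do not compute the lower tail rate for $x$ of order $n$ or larger. This rate would be needed to extend \eqref{eqn: main-negative} beyond $p=o(n^2)$, but it does not affect \eqref{eqn: main}.
\end{remark}

\subsection{Outline of paper}
Section \ref{sec: prelim} collects elementary facts about the rate functions and the polymer.

Section \ref{sec: identity} gives a multi-point form of the Rains identity, and applies it to \eqref{eqn: upper-tail} and \eqref{eqn: jump-upper}. The proof of \eqref{eqn: jump-upper} follows \cite{EJS,LS1,LS2}, except that positive association replaces the Cauchy-Schwarz inequality. This change makes the bound sharp, as we show in Section \ref{sec: jump}.

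Section \ref{sec: lower} proves \eqref{eqn: lower-tail}, by comparing the Fredholm determinant of Borodin, Corwin and Ferrari \cite{BCF} with the Airy determinant in a complex sector.

Section \ref{sec: moments} converts the tail estimates into Theorem \ref{thm: moments}.

\section{Preliminaries and notation}\label{sec: prelim}
The constants $c,C>0$ do not depend on $n$ and may change from line to line. We write $a\asymp b$ if $ca\le b\le Ca$. For $y,z>0$, let
\[S_y(z)=\tfrac12yz^2-n\log\Gamma(z),\qquad f_y(z)=S_y'(z)=yz-n\psi_0(z).\]
We split $Z^z_{n,y}=U^z(y)+V^z(y)$, where $U^z$ and $V^z$ are the contributions of $s_0>0$ and $s_0<0$ to \eqref{eqn: stat}. Then $U^z$ is increasing in $z$, $V^z$ is decreasing in $z$, and both are log-convex in $z$.

\subsection{The rate functions}
The functions $J$ and $I_\pm$ are convex and vanish at $0$. For $|\lambda|<\theta$,
\begin{equation}\label{eqn: series}
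\Lambda(\lambda)=\sum_{k\ge3}\frac{\lambda^k}{k}\sum_{j\ge0}(\theta+j)^{-k}=\frac{\sigma^3\lambda^3}{3}+\cdots.
\end{equation}
For small $v$, the integral in \eqref{eqn: I} is nonpositive unless $\lambda+d\le Cv$. In that range it equals $\lambda d(v-\sigma^3(\lambda+d))+O(v^4)$. Therefore
\begin{equation}\label{eqn: rates}
\begin{aligned}
J(v)&\sim\tfrac23(v/\sigma)^{3/2},& I_\pm(v)&\sim v^3/(27\sigma^6)&&\text{as }v\to0,\\
J(v)&\sim\theta v,& I_-(v)&\sim c_\theta v&&\text{as }v\to\infty,
\end{aligned}
\end{equation}
where we used $c_\theta=\sup\{\lambda d:\lambda\le1,\ \lambda+d<\theta\}$. The function $I_+$ is finite on $[0,\psi_1(\theta))$. Convexity of $\psi_1$ gives $I_-\le I_+$. Since the integral in \eqref{eqn: I} is symmetric in $\lambda$ and $d$, the supremum may be restricted to $d\ge\lambda$.

\subsection{Monotonicity and symmetry}
\begin{lemma}\label{lem: basic}
\begin{enumerate}
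\item[(a)] Any finite family of partition functions $Z^z_{n,y}$, each restricted to a union of intervals of values of $s_0$, is associated. That is, bounded increasing functions of the family have nonnegative covariance.
\item[(b)] As functions of $y>0$, $U^z(y)/Z_{n,y}$ is nondecreasing and $V^z(y)/Z_{n,y}$ is nonincreasing.
\item[(c)] The quenched law of $Y:=t-s_0$ has the same distribution as the probability measure on $(0,\infty)$ proportional to $e^{-\theta y+W(y)}Z_{n,y}\,\dd y$, where $W$ is a Brownian motion independent of all the $B_j$. In particular, this distribution does not depend on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Riemann sums for these integrals are increasing functions of finitely many independent variables: the increments of $B_1,\ldots,B_n$, of $B_0$ on $(-\infty,0]$, and of $-B_0$ on $[0,\infty)$. They are associated by Harris's inequality, and association passes to limits \cite{EPW}.

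(b) Each kernel $e^{B_j(y)-B_j(s)}\mathbf 1_{s<y}$ has nonnegative $2\times2$ minors. By the Cauchy-Binet formula, so does their composition $Z_n(s,y)$. Hence $Z_n(s,y)/Z_n(0,y)$ is nondecreasing in $y$ if $s>0$, and nonincreasing if $s<0$. Now integrate in $s$.

(c) Reverse time about $t$, and reverse the order of the levels $1,\ldots,n$.
\end{proof}

We also use a standard consequence of the Cameron-Martin formula and Jensen's inequality. If $\mathcal T$ is a symmetric set of paths and $g(0)=0$, then
\begin{equation}\label{eqn: CM}
\PP(W-g\in\mathcal T)\ge e^{-\frac12\int(g')^2}\,\PP(W\in\mathcal T).
\end{equation}

\section{An exponential identity}\label{sec: identity}
For $m=1$, formula \eqref{eqn: rains} below is the Rains identity for this model \cite{LNS,LS2}.

\begin{lemma}\label{lem: rains}
Let $z_0,\ldots,z_m>0$ and $0=y_0<y_1<\cdots<y_m<y_{m+1}=\infty$. Put $H(y)=\log(V^{z_0}(y)+U^{z_m}(y))$. Then
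\begin{equation}\label{eqn: rains}
\E\big[e^{\sum_{i=1}^m(z_{i-1}-z_i)H(y_i)}\big]=e^{\sum_{i=1}^m(S_{y_i}(z_{i-1})-S_{y_i}(z_i))}.
\end{equation}
After tilting $\PP$ by the exponential on the left, $(H(y)-H(0))_{y\ge0}$ is a Brownian motion with drift $z(y)$, where $z(y)=z_i$ on $(y_i,y_{i+1})$.
\end{lemma}
\begin{proof}
Take any $T\ge y_m$, and let $b=z_mT-B_0(T)$. The exponent on the left is
\[(z_0-z_m)b+(z_0-z_m)(H(T)-b)-\int_0^T(z_0-z(y))\,\dd H(y).\]
The exponential of the first term has mean $e^{T(z_0^2-z_m^2)/2}$. Tilting by it changes the drift of the boundary path $z_ms-B_0(s)$ on $[0,T]$ to $z_0$. Up to time $T$, we then have the stationary model with parameter $z_0$, so the other two terms are independent by Proposition \ref{prop: burke}.

The second term contributes $(\Gamma(z_m)/\Gamma(z_0))^n$. The third contributes $\exp(\frac12\int_0^T(z(y)^2-z_0^2)\dd y)$, and it changes the drift of $H$ from $z_0$ to $z(y)$. The product of the three factors is the right side of \eqref{eqn: rains}.
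\end{proof}

\subsection{Application: the upper tail of the free energy}
\begin{proof}[Proof of \eqref{eqn: upper-tail}]
Let $0<\lambda<\theta$. With all functions evaluated at $t$,
\[(V^\theta+U^{\theta-\lambda})^\lambda\le(Z^\theta_{n,t})^\lambda\le2^\lambda\big((V^\theta+U^{\theta-\lambda})^\lambda+(V^{\theta+\lambda}+U^\theta)^\lambda\big).\]
Take expectations using \eqref{eqn: rains}. Since $-\Lambda(-\lambda)\le\Lambda(\lambda)$ by \eqref{eqn: series}, we get
\begin{equation}\label{eqn: mgf}
|\log\E[e^{\lambda F}]-n\Lambda(\lambda)|\le C(1+n^{2/3}\lambda^2).
\end{equation}
If $\Lambda'(\lambda)=x/n$, then $J(x/n)\ge c\lambda^3$ by \eqref{eqn: series}. The error in \eqref{eqn: mgf} is thus $o(nJ(x/n))$, and Chernoff's inequality gives the upper bound.

For the lower bound, pass to a subsequence along which $x/n$ has a limit in $[0,\infty]$. If the limit is $0$, put $\delta=\sqrt{x/n}$. Then $(n\delta^3)^{-1}\log\E[e^{r\delta F}]\to\sigma^3r^3/3$ for $r>0$. If the limit is positive and finite, use $n^{-1}\log\E[e^{\lambda F}]\to\Lambda(\lambda)$. Both limit functions are strictly convex, and their derivatives have range $(0,\infty)$. So the G\"artner-Ellis lower bound applies.

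If $x/n\to\infty$, use Proposition \ref{prop: burke}. With $\bar r_j=r_j-\E[r_j]$ and any $\epsilon>0$,
\[\PP(F>x)\ge\PP(\bar r_1>(1+2\epsilon)x)\,\PP\Big(\sum_{j\ge2}\bar r_j>-\epsilon x\Big)-\PP(B_0(t)>\epsilon x)\ge ce^{-\theta(1+2\epsilon)x}\]
for large $n$. This suffices, by \eqref{eqn: rates}.
\end{proof}

\subsection{Application: tail bound for $s_0$}
\begin{proof}[Proof of \eqref{eqn: jump-upper}]
Let $y=n\psi_1(\theta)-u$, which we may assume positive. By Lemma \ref{lem: basic}(c), $\PP^\theta(\bar s_0>u)$ is the mean of $U^\theta/(U^\theta+V^\theta)$, evaluated at $y$. For $0<\lambda\le1$ and $d\ge\lambda$,
\[\frac{U^\theta}{U^\theta+V^\theta}\le\Big(\frac{U^{\theta+\lambda}}{U^{\theta+\lambda}+V^\theta}\Big)^\lambda\le(V^{\theta+d+\lambda}+U^{\theta+d})^\lambda\,(V^\theta+U^{\theta+\lambda})^{-\lambda}.\]
The two factors on the right are negatively correlated, by Lemma \ref{lem: basic}(a) and truncation. Applying \eqref{eqn: rains} to each factor gives
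\begin{align}
\log\PP^\theta(\bar s_0>u)&\le\int_{\theta+d}^{\theta+d+\lambda}f_y-\int_\theta^{\theta+\lambda}f_y\nonumber\\
&=-n\int_0^\lambda\!\!\int_0^d\Big(\frac un-\psi_1(\theta)+\psi_1(\theta+r+r')\Big)\dd r'\,\dd r.\label{eqn: two-integrals}
\end{align}
Now optimize over $\lambda$ and $d$. For the other sign, take $y=n\psi_1(\theta)+u$ and $\lambda+d<\theta$, and start from
\[\frac{V^\theta}{U^\theta+V^\theta}\le(V^{\theta-d}+U^{\theta-d-\lambda})^\lambda\,(V^{\theta-\lambda}+U^\theta)^{-\lambda}.\qedhere\]
\end{proof}

\section{Sharpness of the tail bound: Proof of Theorem \ref{thm: jump}}\label{sec: jump}
We use the description of $Y$ in Lemma \ref{lem: basic}(c). To place $Y$ near an atypical point $y_*$, we first raise the free energy profile at $y_*$ while keeping it under a concave polygon. We then let $W$ cancel the slope of the polygon. The geometry resembles that of the tangent method of Ganguly and Hegde \cite{GH}, but here the profile is controlled by Lemma \ref{lem: rains}.

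Until Section \ref{sec: far}, we assume that $\delta:=u/n$ is bounded. Put $N=n\delta^3$, so that $N\to\infty$.

\subsection{Prescribing the profile}
Fix $m$. Let $z_0>\cdots>z_m$ depend on $n$ and stay in a compact subset of $(0,\infty)$, with
\[|z_i-\theta|\le C\delta,\qquad \lambda_i:=z_{i-1}-z_i\ge c\delta.\]
The concave polygon $\ell(y)=\min_if_y(z_i)$ has slopes $z_0,\ldots,z_m$. Its corners are
\begin{equation}\label{eqn: corners}
y_i=n\,\frac{\psi_0(z_{i-1})-\psi_0(z_i)}{\lambda_i}\in\big(n\psi_1(z_{i-1}),\,n\psi_1(z_i)\big),\qquad 1\le i\le m.
\end{equation}
Let $X$ denote either $U^{z_m}$ or $V^{z_0}$.

\begin{lemma}\label{lem: one-point}
For each $i$, we have $\log\E[X(y_i)^{\lambda_i}]\ge S_{y_i}(z_{i-1})-S_{y_i}(z_i)-o(N)$.
\end{lemma}
\begin{proof}
Write $a=z_{i-1}$, $b=z_i$, $\lambda=a-b$, and omit the argument $y_i$. The function $g(r)=S(a+r)-S(b+r)$ satisfies $g'(0)=0$, and $g''\asymp n\delta$ for $|r|\le c\delta$. The function $\varphi(r)=\log\E[(U^{b+r})^\lambda]$ is convex, and $\varphi\le g$ by \eqref{eqn: rains}. For $r\ge0$, we have $\E[(V^{a+r})^\lambda]\le\E[(V^a)^\lambda]\le e^{g(0)}$. Hence
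\[e^{g(r)}=\E[(V^{a+r}+U^{b+r})^\lambda]\le2^\lambda\big(e^{g(0)}+e^{\varphi(r)}\big).\]
Take $r=\epsilon\delta$, with $\epsilon$ small and fixed. Since $g(r)-g(0)\to\infty$, we get $\varphi(r)\ge g(0)$ for large $n$. Also $\varphi(2r)\le g(0)+C\epsilon^2N$. With $r'=b-z_m\in[0,C\delta]$, convexity gives
\[\varphi(-r')\ge\varphi(r)-\frac{r+r'}{r}\big(\varphi(2r)-\varphi(r)\big)\ge g(0)-C\epsilon N.\]
This proves the claim for $U^{z_m}$. For $V^{z_0}$, apply the same argument to $\log\E[(V^{a-r})^\lambda]$ and $g(-r)$.
\end{proof}

\begin{proposition}\label{prop: profile}
Let $y_*$ be one of the corners, and fix $\epsilon>0$. Let $\mathcal G_\epsilon$ be the event that
\[\log X(y_*)\ge\ell(y_*)-\epsilon n\delta^2\quad\text{and}\quad\log X(y)\le\ell(y)+\epsilon\delta(n\delta+|y-y_*|)\ \text{ for all }y>0.\]
Then
\begin{equation}\label{eqn: profile}
\log\PP(\mathcal G_\epsilon)\ge-\sum_{i=1}^m\int_{z_i}^{z_{i-1}}\big(\ell(y_i)-f_{y_i}(z)\big)\dd z-o(N).
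\end{equation}
\end{proposition}
\begin{proof}
Let $H$ be as in Lemma \ref{lem: rains}, and let $M$ be the right side of \eqref{eqn: rains}. Put
\[\Pi=\prod_iX(y_i)^{\lambda_i}\le\prod_ie^{\lambda_iH(y_i)}.\]
Association and Lemma \ref{lem: one-point} give $\E[\Pi]\ge Me^{-o(N)}$. Fix a small $\eta>0$. We claim that each of the following events $\mathcal B$ satisfies $\E[\Pi\mathbf 1_{\mathcal B}]\le CMe^{-c\eta^2N}$.
\begin{enumerate}
\item $H(y_i)-\log X(y_i)>\eta n\delta^2$ for some $i$.

On this event, $\Pi\le e^{-c\eta N}\prod_ie^{\lambda_iH(y_i)}$.

\item $|H(y)-H(y_*)-\ell(y)+\ell(y_*)|>\eta\delta(n\delta+|y-y_*|)$ for some $y>0$.

Under the tilted measure of Lemma \ref{lem: rains}, $H-\ell$ has the increments of a standard Brownian motion. So this event has tilted probability at most $4e^{-2\eta^2N}$.

\item $|\log X(y_k)-\ell(y_k)|>\eta n\delta^2$, where $k=1$ if $X=U^{z_m}$, and $k=m$ if $X=V^{z_0}$.

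Apply \eqref{eqn: rains} with $z_0+r$ in place of $z_0$ in the first case, and with $z_m-r$ in place of $z_m$ in the second. This leaves $X$ unchanged. Since $|S''_{y_k}|\le Cn\delta$ in the relevant range, we obtain
\[\E[\Pi X(y_k)^r]\le Me^{r\ell(y_k)+Cn\delta r^2},\qquad|r|\le c\delta.\]
Now use Markov's inequality with $r=\pm c\eta\delta$.
\end{enumerate}
The event that none of these occurs therefore contributes at least $Me^{-o(N)}$ to $\E[\Pi]$. On this event, $\mathcal G_{C\eta}$ holds and $\Pi\le\exp(\sum_i\lambda_i\ell(y_i)+C\eta N)$. If $C\eta\le\epsilon$, we get \eqref{eqn: profile} with an additional error $C\eta N$. Finally, let $\eta\to0$.
\end{proof}

\subsection{Moving the first jump}
We prove the lower bound in \eqref{eqn: jump-sharp}, starting with the sign $+$.

\emph{Step 1: the polygon.} Let $y_*=n\psi_1(\theta)-u$ and $f=f_{y_*}$. The function $f$ is strictly convex and tends to infinity at $0$ and $\infty$. Its minimizer $\theta_*$ satisfies $\theta_*-\theta\asymp\delta$. For each $\lambda>0$, there is a unique $b$ with $f(b)=f(b+\lambda)$. It lies in $(\theta_*-\lambda,\theta_*)$ and decreases continuously in $\lambda$. Choose the largest $\lambda\le1$ for which $b\ge\theta+\lambda$. Then $\lambda\asymp\delta$, and
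\begin{equation}\label{eqn: dichotomy}
b=\theta+\lambda\qquad\text{or}\qquad\lambda=1.
\end{equation}
Fix a large $m$ and put $\kappa=1/m$. Below, the constants in $O(\cdot)$ do not depend on $\kappa$. Let $z_0=b+\lambda$, and let $z_1>\cdots>z_m$ be equally spaced from $b$ to $\theta-\kappa\delta$. Then $y_1=y_*$. Each term with $i\ge2$ in \eqref{eqn: profile} is $O(\kappa^3N)$, because its integrand vanishes at both endpoints and has second derivative $O(n)$. With $X=U^{z_m}$ and $\epsilon=\kappa^2/10$, we obtain for large $n$
\begin{equation}\label{eqn: cost1}
-\log\PP(\mathcal G_\epsilon)\le\lambda f(b)-\int_b^{b+\lambda}f+O(\kappa N).
\end{equation}

\emph{Step 2: the boundary.} Let $G(y)=\ell(y)-\theta y$. On $(y_*,\infty)$, define
\[\beta=\min\{G',\lambda\}+\kappa\delta,\qquad\text{and set}\qquad D=\int_{y_*}^\infty(G'-\lambda)^+ .\]
Note that $0\le\beta\le C\delta$, and that $\beta=0$ beyond $y_m=y_*+O(n\delta)$. Let $\mathcal W$ be the event
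\[\Big|W(y)-W(y_*)+\int_{y_*}^y\beta\Big|\le\epsilon\delta(n\delta+y-y_*)\quad\text{for all }y\ge y_*.\]
It is independent of $\mathcal G_\epsilon$. By \eqref{eqn: CM}, its probability is at least $\frac12\exp(-\frac12\int\beta^2)$. We also require that $B_n$ and $W$ oscillate by at most $\epsilon n\delta^2$ on $[y_*,y_*+1]$. This fails with probability at most $Ce^{-c\epsilon^2uN}$, which is negligible because $u\to\infty$.

Suppose all these events occur. Put $\varrho(y)=e^{-\theta y+W(y)}X(y)$ and $\varrho_*=e^{G(y_*)+W(y_*)}$. Since $X(y)\ge X(y_*)e^{B_n(y)-B_n(y_*)}$ for $y\ge y_*$,
\[\int_{y_*}^{y_*+1}\varrho\ge\varrho_*e^{-4\epsilon n\delta^2}.\]
Since $G'-\beta=(G'-\lambda)^+-\kappa\delta$, we also have
\[\varrho(y)\le\varrho_*\exp\big(D-\kappa\delta(y-y_*)+2\epsilon\delta(n\delta+y-y_*)\big),\qquad y\ge y_*.\]
Therefore, for large $n$,
\[\int_{y_*+\kappa u}^\infty\varrho\le\frac{2}{\kappa\delta}\,\varrho_*e^{D-6\epsilon n\delta^2}\le e^D\int_{y_*}^{y_*+1}\varrho.\]
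By Lemma \ref{lem: basic}(b), the inequality between the two integrals persists when $X(y)$ is replaced by $Z_{n,y}$. The measure in Lemma \ref{lem: basic}(c) then gives mass at least $e^{-D}/2$ to $(0,y_*+\kappa u)$. We conclude that
\begin{equation}\label{eqn: total}
-\log\PP^\theta(\bar s_0>(1-\kappa)u)\le-\log\PP(\mathcal G_\epsilon)+\frac12\int\beta^2+D+O(1).
\end{equation}

\emph{Step 3: the cost.} Let $0<r<b-\theta$. By \eqref{eqn: corners}, the set $\{y>y_*:G'(y)>r\}$ has length
\[n\psi_1(\theta+r)-y_*+O(\kappa n\delta)=-f'(\theta+r)+O(\kappa n\delta).\]
Integrating over $r$ gives
\begin{align*}
\frac12\int\beta^2&=-\int_0^\lambda rf'(\theta+r)\,\dd r+O(\kappa N)=\int_\theta^{\theta+\lambda}f-\lambda f(\theta+\lambda)+O(\kappa N),\\
D&=\lambda\big(f(\theta+\lambda)-f(b)\big)+O(\kappa N).
\end{align*}
The second line uses \eqref{eqn: dichotomy}: either $D$ and the main term both vanish, or $\lambda=1$ and $\delta\asymp1$. Together with \eqref{eqn: cost1}, this bounds the right side of \eqref{eqn: total} by
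\[\int_\theta^{\theta+\lambda}f-\int_b^{b+\lambda}f+O(\kappa N)\le nI_+(u/n)+O(\kappa N).\]
Here we used the equality in \eqref{eqn: two-integrals} with $d=b-\theta$.

Now replace $u$ by $u/(1-\kappa)$. Since $I_+$ is convex and $I_+(v)\asymp v^3$ in the range considered, this changes $nI_+(u/n)$ by $O(\kappa N)$. Letting $\kappa\to0$ proves \eqref{eqn: jump-sharp}.

\emph{The sign $-$.} Here $y_*=n\psi_1(\theta)+u$ and $\theta_*<\theta$. Define $b$ by $f(b)=f(b-\lambda)$, and take the largest $\lambda\le1$ with $b\le\theta-\lambda$. The number $b-\lambda$ stays away from $0$, since $f(b-\lambda)\le f(\theta)$. Let $z_0>\cdots>z_{m-1}$ be equally spaced from $\theta+\kappa\delta$ to $b$, and let $z_m=b-\lambda$. Then $y_m=y_*$.

Take $X=V^{z_0}$. On $(0,y_*)$, define $\beta$ and $D$ with $-G'$ in place of $G'$, and define $\mathcal W$ with time running to the left from $y_*$. Step 2 then gives $\int_0^{y_*-\kappa u}\varrho\le e^D\int_{y_*}^{y_*+1}\varrho$, and Lemma \ref{lem: basic}(b) again transfers this to $Z_{n,y}$. In Step 3, the level sets have length $f'(\theta-r)+O(\kappa n\delta)$. The total cost is
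\[\int_{\theta-\lambda}^\theta f-\int_{b-\lambda}^bf+O(\kappa N)\le nI_-(u/n)+O(\kappa N).\]

\subsection{The far tail}\label{sec: far}
By passing to subsequences, it remains to treat the sign $-$ when $u/n\to\infty$. We have $Y\ge t-s_{n-1}$. By Proposition \ref{prop: burke} and translation invariance, the quenched density of $t-s_{n-1}$ is proportional to $e^{-\theta y+\sqrt2W(y)}$, for a Brownian motion $W$.

Let $y_*=n\psi_1(\theta)+u\sim u$ and $a=\min\{\theta,2\}$. By \eqref{eqn: CM}, with probability at least $e^{-a^2u/4-o(u)}$ we have $|\sqrt2W(y)-ay|\le u^{2/3}$ on $[0,y_*+1]$. On this event, the quenched mass of $(y_*,\infty)$ is at least $e^{-(\theta-a)u-o(u)}$. Since $a^2/4+\theta-a=c_\theta$, Theorem \ref{thm: jump} now follows from \eqref{eqn: rates}.\qed

\section{The lower tail: Proof of Theorem \ref{thm: tails}}\label{sec: lower}
Until Section \ref{sec: finish}, we take $t=n\psi_1(\theta)$ exactly. All estimates are for large $n$, and are uniform for $\theta$ in compact subsets of $(0,\infty)$. Put
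\[h=\frac1{\sigma n^{1/3}},\qquad L_n(s)=\E\big[\exp(-e^{-\mu-s/h}Z_{n,t})\big].\]
In this section $s$ may be complex, and we write
\[N=(1+|s|)^{3/2},\qquad\delta=hN^{1/3},\qquad\mathcal S=\{-re^{i\alpha}:r\ge0,\ |\alpha|\le\pi/4\}.\]
The argument has three parts.
\begin{enumerate}
\item In $\mathcal S$, the resolvent of the Airy kernel has norm at most $e^{CN}$.
\item Up to a very small error, the kernel representing $L_n$ differs from the Airy kernel by an operator of rank $o(N)$. Hence $|L_n|\le e^{o(N^2)}|\Fg|$ in $\mathcal S$.
\item Since $\log|L_n/\Fg|$ is subharmonic, this upper bound forces a matching lower bound on the real axis.
\end{enumerate}

\subsection{The Airy resolvent}
Let $a_s(x)=\mathrm{Ai}(s+x)$, and let $T_s$ be the operator on $L^2(0,\infty)$ with kernel
\[T_s(x,y)=\int_0^\infty a_s(x+r)a_s(y+r)\,\dd r=\frac{a_s(x)a_s'(y)-a_s'(x)a_s(y)}{x-y}.\]
The Tracy-Widom distribution function $\Fg(s)=\det(I-T_s)$ is entire. Where it does not vanish, put
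\[R_s=(I-T_s)^{-1},\quad Q=R_sa_s,\quad \tilde Q=R_sa_s',\quad\mathsf u=\int_0^\infty a_sQ,\quad\mathsf v=\int_0^\infty a_s'Q.\]
Let $q$ be the Hastings-McLeod solution of Painlev\'e II. Tracy and Widom \cite{TW} proved the identities
\begin{equation}\label{eqn: TW}
(\log\Fg)''=-q^2,\qquad\partial_s\mathsf u=-q^2,\qquad\mathsf u^2-2\mathsf v=q^2,
\end{equation}
which extend to complex $s$ by analyticity. The function $q$ has no poles in $|\arg(-s)|\le\pi/3$ \cite{HXZ}. Moreover, $q(s)\sim\sqrt{-s/2}$ as $s\to\infty$ in $\mathcal S$ \cite{IK,HXZ}. It follows that $\Fg$ has no zeros in $\mathcal S$, that $|q|^2\le C(1+|s|)$ there, and that $\log\Fg(-s)\sim-s^3/12$ as $s\to+\infty$.

\begin{lemma}\label{lem: resolvent}
For $s\in\mathcal S$, we have $\|R_s\|\le e^{CN}$.
\end{lemma}
\begin{proof}
The two formulas for $T_s$ give $\partial_sR_s=-Q\otimes Q$ and $[x,R_s]=Q\otimes\tilde Q-\tilde Q\otimes Q$. With the Airy equation, these imply
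\[\partial_sQ=\tilde Q-\mathsf uQ,\qquad\partial_s\tilde Q=(s+x-2\mathsf v)Q+\mathsf u\tilde Q.\]
By \eqref{eqn: TW}, we get $\partial_s^2Q=(s+x+2q^2)Q$. At $s=0$, the equations $Q=a_0+T_0Q$ and $\tilde Q=a_0'+T_0\tilde Q$ show that $|Q(x)|+|\partial_sQ(x)|\le Ce^{-cx^{3/2}}$. Gronwall's inequality along the segment from $0$ to $s$ yields
\[|Q(x)|\le C\exp\Big(-cx^{3/2}+|s|\sqrt{x+C(1+|s|)}\Big)\le e^{CN-cx^{3/2}/2}.\]
Now integrate $\partial_sR_s=-Q\otimes Q$ along the same segment.
\end{proof}

\subsection{The Fredholm determinant}
Let $\chi(u)=\log(1+u)-u+u^2/2$, and define
\[\Phi(\xi)=\sum_{k\ge0}\chi\Big(\frac{\xi}{\theta+k}\Big),\qquad\phi(z)=n\Phi(hz).\]
The product formula for $\Gamma$ gives $n\Phi(\xi)=S_t(\theta+\xi)-S_t(\theta)-\mu\xi$. Also, $\phi(z)=z^3/3+O(h|z|^4)$ when $|hz|$ is small.

We use \cite[Theorem 1.17]{BCF} with zero drifts, after shifting both variables by $\theta$ and scaling them by $h$. It states that, for $n\ge9$ and real $s$, $L_n(s)$ equals the Fredholm series $\det(I+K_s)$, where
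\begin{equation}\label{eqn: kernel}
K_s(w,w')=\frac1{2\pi i}\int\frac{\pi h}{\sin\pi h(w-z)}\,\frac{e^{\phi(z)-\phi(w)-s(z-w)}}{z-w'}\,\dd z.
\end{equation}
Here $w,w'$ lie on $\gamma_\alpha=\{re^{\pm i\alpha}:r\ge0\}$, with $3\pi/4<\alpha<\pi$, and the measure is $\dd w/(2\pi i)$. The $z$ contour is vertical near infinity. It leaves $\gamma_\alpha$ on its left and the poles $w+k/h$, $k\ge1$, on its right. All contours are oriented upward.

We will work on $\gamma=\gamma_{3\pi/4}$. Let $\Sigma_0=\{1+|y|+iy:y\in\mathbb R\}$. Let $\Sigma$ follow $\Sigma_0$ while $\Re z\le1/(4h)$, and continue vertically from there. Set $\omega(z)=\min\{|z|^3,n^{2/3}|z|\}$.

\begin{lemma}\label{lem: contours}
There is $c_0>0$ such that, for $|s|\le c_0n^{2/3}$ and $w,w'\in\gamma$,
\begin{equation}\label{eqn: measure}
K_s(w,w')=\int\frac{m_w(\dd z)}{z-w'},
\end{equation}
where $m_w$ is a complex measure supported on or to the right of $\gamma+1$, with the following properties.
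\begin{enumerate}
\item[(a)] If $|w|\le1/(4h)$, then $m_w$ is obtained by taking the contour $\Sigma$ in \eqref{eqn: kernel}. Its density is bounded by $e^{CN-c\omega(z)-c\omega(w)}$.
\item[(b)] If $|w|>1/(4h)$, then its total variation satisfies $|m_w|\le e^{-c\omega(w)}$.
\end{enumerate}
The Fredholm series on $\gamma$ is an analytic extension of $L_n$ to this disc.
\end{lemma}
\begin{proof}
We have $\chi'(u)=u^2/(1+u)$. For $u=re^{i\alpha}=x+iy$, this gives
\begin{equation}\label{eqn: descent}
\partial_r\Re\chi=\frac{r^2(\cos3\alpha+r\cos2\alpha)}{|1+u|^2},\quad
\partial_x\Re\chi=\frac{x^2-y^2+r^2x}{|1+u|^2},\quad
\partial_y\Re\chi=-\frac{2xy+r^2y}{|1+u|^2}.
\end{equation}
In each use below, all terms of $\Phi$ have derivatives of the same sign, so it is enough to keep the term $k=0$. Note also that $|\Phi'(\xi)|\le C\min\{|\xi|^2,|\xi|\}$ for $\Re\xi\ge0$.

The first formula gives $\Re\phi\ge c\omega$ on $\gamma$, and $\Re\phi\le-c\omega$ on $\Sigma_0-1$. The bound on $\Phi'$ and the third formula then give $\Re\phi\le C-c\omega$ on $\Sigma$. For small $c_0$, we also have $|sz|\le\frac c2\omega(z)+CN$.

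In case (a), the poles $w+k/h$, $k\ge1$, lie to the right of $\Sigma$. Moreover $1\le\Re(z-w)\le1/(2h)$, so the factor containing the sine is bounded. This proves (a).

In case (b), choose $a\in\{1,3\}$ so that the line $\Re z=a$ is at distance at least $1$ from $w+\mathbb Z/h$. Move the contour to this line, on which the sine factor is again bounded. The third formula in \eqref{eqn: descent} gives
\[\Re\phi(a+iy)\le C-cn\min\{|hy|^4,|hy|^2\}.\]
So for any $\eta>0$, the integral of $|e^{\phi(z)-sz}|$ over the line is at most $e^{\eta n}$, provided $c_0$ is small. Since $\omega(w)\asymp n|hw|\ge n/4$, the line contributes at most $e^{-c\omega(w)}$.

Moving the contour also produces at most $C|hw|$ point masses. They sit at the points $z=w+k/h$ with $k\ge1$ and $\Re z<a$, and have modulus $|e^{\phi(z)-\phi(w)-s(z-w)}|$. On the horizontal segment from $hw$ to the imaginary axis, the second formula in \eqref{eqn: descent} gives
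\begin{equation}\label{eqn: horizontal}
\Re\Phi'(\xi)\le-c|\Re\xi|.
\end{equation}
Integrate from $hw$ to $hw+k$. The part with $\Re\xi\le0$ contributes at most $-c|hw|$, and the part with $0\le\Re\xi\le3h$ contributes at most $Ch|hw|$. Thus $\Re(\phi(z)-\phi(w))\le-cn|hw|$. Since $|s(z-w)|\le Cc_0n|hw|$, part (b) follows.

For large $|w|$, the proof of (b) is uniform over $\gamma_\alpha$ with $3\pi/4\le\alpha\le4\pi/5$. Indeed, the lower bound on $\Re\phi(w)$ is unchanged, and \eqref{eqn: horizontal} follows from Stirling's formula, $\Re\Phi'(\xi)=\psi_1(\theta)\Re\xi-\log|\xi|+O(1)$. For fixed $n$, the kernel therefore decays exponentially in $|w|$, uniformly in $w'$, $\alpha$ and $s$. By Hadamard's inequality and dominated convergence, we may let $\alpha\downarrow3\pi/4$, and the series is analytic in $s$.
\end{proof}

\subsection{Comparison with the Airy determinant}
Let $\mathcal H=L^2(\gamma,(1+|w|)^2|\dd w|)$. Consider any kernel $K$ of the form \eqref{eqn: measure}, with measures supported as in Lemma \ref{lem: contours}. Its trace norm on $\mathcal H$ satisfies
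\begin{equation}\label{eqn: trace}
\|K\|_{\rm tr}^2\le C\int_\gamma(1+|w|)^2|m_w|^2\,|\dd w|.
\end{equation}
To see this, insert
\[\frac1{z-w'}=\frac1{2\pi i}\int_{\gamma+1/2}\frac{\dd v}{(z-v)(v-w')}.\]
This factors $K$ through $L^2(\gamma+1/2)$. The factor with kernel $1/(v-w')$ is Hilbert-Schmidt, thanks to the weight in $\mathcal H$. The squared Hilbert-Schmidt norm of the other factor is bounded by the right side of \eqref{eqn: trace}. The factorization also identifies the Fredholm series with the operator determinant.

\begin{proposition}\label{prop: compare}
There is $c_1>0$ such that, for $s\in\mathcal S$ with $|s|\le c_1n^{2/3}$,
\begin{equation}\label{eqn: compare}
\log\Big|\frac{L_n(s)}{\Fg(s)}\Big|\le CN+\frac{CN^2}{\log(1/\delta)}.
\end{equation}
Moreover, $L_n(s)\to\Fg(s)$ for each fixed $s\in\mathcal S$.
\end{proposition}
\begin{proof}
Let $K_s^0$ be the kernel of the form \eqref{eqn: measure} given by the measures
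\[m_w^0(\dd z)=\frac{e^{z^3/3-w^3/3-s(z-w)}}{w-z}\,\frac{\dd z}{2\pi i},\qquad z\in\Sigma_0.\]
The exponential here is bounded by $e^{CN-c|z|^3-c|w|^3}$. Writing $1/(z-w)=\int_0^\infty e^{-x(z-w)}\dd x$, we find $K_s^0=-\mathsf A\mathsf B$, where
\[\mathsf Ag(w)=e^{-w^3/3+sw}\int_0^\infty e^{xw}g(x)\,\dd x,\qquad
\mathsf Bf(x)=\int_{\Sigma_0}\int_\gamma\frac{e^{z^3/3-(s+x)z}f(w)}{z-w}\,\frac{\dd w\,\dd z}{(2\pi i)^2}.\]
The Laplace transform is bounded on $L^2(0,\infty)$, so $\mathsf A:L^2(0,\infty)\to\mathcal H$ has norm at most $e^{CN}$. The operator $\mathsf B$ is an integral over $z$ of rank one operators, and $\|\mathsf B\|_{\rm tr}\le e^{CN}$. The double contour formula for the Airy kernel gives $\mathsf B\mathsf A=T_s$. Hence, by Lemma \ref{lem: resolvent},
\[\det(I+K_s^0)=\Fg(s),\qquad\mathsf R:=(I+K_s^0)^{-1}=I+\mathsf AR_s\mathsf B,\qquad\|\mathsf R\|\le e^{CN}.\]

Let $M$ be a large constant. We will choose $c_1$ after $M$, so we may assume that $\delta$ is small and $M\le\delta^{-1/8}$. The constants $c,C$ below do not depend on $M$. Remove from $m_w$ and $m_w^0$ the parts where $\max\{|z|,|w|\}>MN^{1/3}$. By Lemma \ref{lem: contours} and \eqref{eqn: trace}, this changes $K_s-K_s^0$ by at most $e^{CN-cM^3N}$ in trace norm.

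On the remaining region, $\Sigma$ and $\Sigma_0$ coincide. There the density of $m_w-m_w^0$ with respect to $\dd z/(2\pi i)$ is $e^{z^3/3-w^3/3-s(z-w)}\Delta(z,w)$, where
\[\Delta(z,w)=\frac1{w-z}\Big(\frac{\pi h(w-z)}{\sin\pi h(w-z)}\,e^{\phi(z)-z^3/3-\phi(w)+w^3/3}-1\Big).\]
This function is analytic in $w$ on the disc $|w|\le\delta^{-1/4}N^{1/3}$. On that disc, $|hw|\le\delta^{3/4}$ and $h|w|^4\le N$. The maximum principle thus gives $|\Delta|\le e^{CN}$. By Cauchy's estimates, the Taylor polynomial of $\Delta$ in $w$ of degree $j-1$ approximates $\Delta$ to within $e^{CN}\delta^{j/8}$ on $|w|\le MN^{1/3}$. The operator defined by this polynomial has rank at most $j$. Using \eqref{eqn: trace} again, we obtain
\[K_s-K_s^0=\mathsf P+\mathsf E,\qquad\operatorname{rank}\mathsf P\le j,\quad\|\mathsf P\|\le e^{CN},\quad\|\mathsf E\|_{\rm tr}\le e^{CN}\big(e^{-cM^3N}+\delta^{j/8}\big).\]

Take $j=\lceil C'N/\log(1/\delta)\rceil$, with $M$ and $C'$ so large that $\|\mathsf R\mathsf E\|_{\rm tr}\le1$. The first $j$ singular values of $\mathsf R\mathsf P+\mathsf R\mathsf E$ are at most $e^{CN}$, and the others have sum at most $1$. By Weyl's inequality,
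\[\Big|\frac{L_n(s)}{\Fg(s)}\Big|=|\det(I+\mathsf R\mathsf P+\mathsf R\mathsf E)|\le e\,(1+e^{CN})^j.\]
This is \eqref{eqn: compare}.

For fixed $s$ and $M$, we have $\Delta\to0$ uniformly on the remaining region as $n\to\infty$. Letting $M\to\infty$ afterwards shows that $\|K_s-K_s^0\|_{\rm tr}\to0$. This proves the last claim.
\end{proof}

\subsection{The point-to-point polymer}
\begin{proposition}\label{prop: ptp}
Let $\Xi=\log Z_{n,t}-\mu$. For every $\epsilon\in(0,1)$, all large $n$ and all $x\ge0$,
\begin{equation}\label{eqn: ptp-upper}
\PP(\Xi\le-x)\le C_\epsilon\big(e^{-(1-\epsilon)x^3/(12\sigma^3n)}+e^{-c_\epsilon nx}\big).
\end{equation}
If $x/n^{1/3}\to\infty$ and $x=o(n)$, then $\log\PP(\Xi\le-x)\sim-x^3/(12\sigma^3n)$.
\end{proposition}
\begin{proof}
The definition of $L_n$ gives
\begin{equation}\label{eqn: sandwich}
e^{-1}\PP(\Xi\le-s/h)\le L_n(-s)\le\PP(\Xi\le-s/h+3\log n)+e^{-n^3}.
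\end{equation}
Let $s_1$ be a sufficiently small multiple of $n^{2/3}$, depending on $\epsilon$. By \eqref{eqn: compare}, we have $L_n(-s)\le C_\epsilon e^{-(1-\epsilon)s^3/12}$ for $0\le s\le s_1$.

The function $\log Z_{n,t}$ is convex in the Brownian increments. Pr\'ekopa's theorem, applied to Riemann sums, therefore shows that $\log L_n$ is concave on $\mathbb R$. As $L_n(0)\ge c$, it follows that $\log L_n(-s)\le-c_\epsilon s_1^2s$ for $s\ge s_1$. This proves \eqref{eqn: ptp-upper}.

For the lower bound, let $s\to\infty$ with $s=o(n^{2/3})$, and put $r=s^2$. The function
\[v(\zeta)=\log\big|L_n(-\sqrt\zeta)/\Fg(-\sqrt\zeta)\big|\]
is subharmonic on the half-disc $\{\Re\zeta>0,\ |\zeta|<4r\}$ and upper semicontinuous on its closure. Proposition \ref{prop: compare} gives
\[v(1)\ge-1,\qquad v(\zeta)\le C(1+|\zeta|^{3/4})+\eta|\zeta|^{3/2},\qquad\text{where }\eta=\frac{C}{\log(n^{2/3}/s)}\to0.\]
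Fix $\kappa\in(0,1)$, and remove the slit $E=[r,(1+\kappa)^2r]$ from the half-disc. Let $\nu$ be the harmonic measure of the resulting domain, seen from $1$.

On the imaginary axis, $\nu$ is dominated by the Poisson kernel $\dd y/(\pi(1+y^2))$. Next, rescale the domain by $1/r$. The masses of the arc and of $E$ become the values at $1/r$ of two fixed positive harmonic functions that vanish on the diameter. By reflection and Hopf's lemma, the arc has mass at most $C/r$, and $\nu(E)\ge c_\kappa/r$. Therefore
\[-1\le v(1)\le\int v\,\dd\nu\le\nu(E)\max_Ev+C(1+\eta r^{1/2}).\]
It follows that $\max_Ev\ge-C_\kappa(s^2+\eta s^3)=-o(s^3)$. So some $s'\in[s,(1+\kappa)s]$ satisfies $L_n(-s')\ge\Fg(-s')e^{-o(s^3)}$. Since $L_n$ is increasing,
\[\log L_n(-s)\ge-(1+\kappa)^3s^3/12-o(s^3).\]
Let $\kappa\to0$ and apply \eqref{eqn: sandwich}.
\end{proof}

Integrating \eqref{eqn: ptp-upper}, we obtain for all $p\ge1$
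\begin{equation}\label{eqn: ptp-norm}
\|\Xi^-\|_p\le C_\epsilon^{1/p}\Big(\frac{12\sigma^3n}{1-\epsilon}\Big)^{1/3}\Gamma\Big(1+\frac p3\Big)^{1/p}+\frac{C_\epsilon p}{n}.
\end{equation}
In particular, $\|\Xi^-\|_p\le C((np)^{1/3}+p/n)$.

\subsection{Finishing the argument}\label{sec: finish}
\begin{proof}[Proof of \eqref{eqn: lower-tail}]
We return to the assumption \eqref{eqn: char}. Let $\mu(n,t)=\min_z(tz-n\psi_0(z))$. The minimizer is $\theta+O(n^{-1/3})$, and $\mu(n,t)=\mu+O(n^{1/3})$. Applying Proposition \ref{prop: ptp} at the minimizer proves the claim for $Z_{n,t}$.

Keeping only the paths with $s_0<0<s_1$ gives
\begin{equation}\label{eqn: domination}
Z^\theta_{n,t}\ge Z^\theta_{1,0}\,Z_{n,t}.
\end{equation}
Here $1/Z^\theta_{1,0}$ is a gamma variable, so $\PP(\log Z^\theta_{1,0}<-3\log n)\le Ce^{-n^3/2}$. This proves the upper bound for $F$.

For the lower bound, we compare $Z^\theta_{n,t}$ with a slightly longer point-to-point polymer. Put
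\[p=\frac{x^3}{\sigma^3n},\qquad\lambda=\sqrt{x/n},\qquad a=C_1\sqrt{xn},\]
where $C_1$ is a large constant. Then $p\to\infty$, $p=o(n^2)$ and $a=o(n)$. Split $Z^\theta_{n,t}=Z^{\rm in}+Z^{\rm out}$ according to whether $|s_0|\le a$.

\emph{The outer part.} We have $Z^{\rm out}\le e^{-\lambda a}(U^{\theta+\lambda}(t)+V^{\theta-\lambda}(t))$. Since $f_t\le\mu+Cx$ on $[\theta-2\lambda,\theta+2\lambda]$, the identity \eqref{eqn: rains} bounds the $\lambda$-th moments of $U^{\theta+\lambda}(t)$ and $V^{\theta-\lambda}(t)$ by $e^{\lambda(\mu+Cx)}$. Now $\lambda a=C_1x$ and $\lambda x\to\infty$. For large $C_1$, Markov's inequality gives
\begin{equation}\label{eqn: out}
\PP(Z^{\rm out}\le e^{\mu-x})\ge1/2.
\end{equation}

\emph{The inner part.} Fix a small $\kappa>0$, and let $n'=\lfloor\kappa n\rfloor$ and $t'=n'\psi_1(\theta)$. Let $Z'$ be built from a new, independent environment. Then
\[\tilde Z=\int_{-t'}^tZ'_{n'}(-t',r)Z_n(r,t)\,\dd r\]
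has the law of $Z_{n+n',t+t'}$. Since $\mu(n+n',t+t')\le\mu(n',t')+\mu$, Proposition \ref{prop: ptp} gives, for large $n$,
\begin{equation}\label{eqn: long}
\PP\big(\log\tilde Z\le\mu(n',t')+\mu-x\big)\ge e^{-p/12}.
\end{equation}
For $|r|\le a$, Taylor's formula gives $\mu(n',t'+r)\ge\mu(n',t')+\theta r-C_2r^2/n'$. Define
\[\hat Z=\int_{-a}^ae^{\theta r-C_2r^2/n'}Z_n(r,t)\,\dd r,\qquad\Xi(r)=\log Z'_{n'}(-t',r)-\mu(n',t'+r).\]
Let $\hat\nu$ be the probability measure on $[-a,a]$ obtained by normalizing the integrand of $\hat Z$. By Jensen's inequality,
\[\log\tilde Z\ge\mu(n',t')+\log\hat Z-\int\Xi(r)^-\,\hat\nu(\dd r).\]
The measure $\hat\nu$ is independent of $\Xi(\cdot)$. So by \eqref{eqn: ptp-norm}, the last integral has $L^p$ norm at most $C\kappa^{1/3}x$ for large $n$, with $C$ independent of $\kappa$. It exceeds $eC\kappa^{1/3}x$ with probability at most $e^{-p}$. Comparing with \eqref{eqn: long}, we get
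\[\PP\big(\log\hat Z\le\mu-(1-C\kappa^{1/3})x\big)\ge\tfrac12e^{-p/12}.\]

Now consider the event that $|B_0(r)-C_2r^2/n'|\le\kappa x$ for all $|r|\le a$. It is independent of $\hat Z$, and it implies $Z^{\rm in}\le e^{\kappa x}\hat Z$. Since $\sqrt a=o(x)$, its probability is at least $\frac12\exp(-Ca^3/n'^2)=e^{-o(p)}$, by \eqref{eqn: CM}.

Finally, $Z^{\rm in}$ and $Z^{\rm out}$ are associated. Combining these estimates with \eqref{eqn: out}, we obtain
\[\PP\big(F\le-(1-C\kappa^{1/3})x\big)\ge e^{-p/12-o(p)}.\]
Rescale $x$ and let $\kappa\to0$.
\end{proof}

\section{From tails to moments: Proof of Theorem \ref{thm: moments}}\label{sec: moments}
\begin{lemma}\label{lem: moments}
Let $X_n\ge0$ be random variables, and let $\mathcal I_n$ be convex increasing bijections of $[0,\infty)$. Suppose that $\log\PP(X_n>x)\sim-\mathcal I_n(x)$ whenever $n\to\infty$ and $\mathcal I_n(x)\to\infty$. Then, as $n,p\to\infty$,
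\begin{equation}\label{eqn: sup}
\|X_n\|_p\sim\sup_{x>0}xe^{-\mathcal I_n(x)/p}=\sup_{0<r\le1}e^{-r}\mathcal I_n^{-1}(rp).
\end{equation}
\end{lemma}
\begin{proof}
By concavity, $\mathcal I_n^{-1}(rp)\le r\mathcal I_n^{-1}(p)$ for $r\ge1$. Since $re^{-r}\le e^{-1}$, the two suprema agree. Call their value $M$, and fix $\epsilon\in(0,1)$.

Uniformly in $r\in[\epsilon,1]$, Markov's inequality and the hypothesis give $\|X_n\|_p\ge e^{-r-o(1)}\mathcal I_n^{-1}(rp)$. Restricting the supremum to $r\ge\epsilon$ loses at most a factor $e^\epsilon$. Hence $\|X_n\|_p\ge e^{-\epsilon-o(1)}M$.

In the other direction, the definition of $M$ and convexity give
\[((1-\epsilon)X_n)^p\le M^pe^{\mathcal I_n((1-\epsilon)X_n)}\le M^pe^{(1-\epsilon)\mathcal I_n(X_n)}.\]
By hypothesis, $\PP(\mathcal I_n(X_n)>y)\le e^{-(1-\epsilon/2)y}$ for all large $n$ and $y$. So the last exponential has bounded mean, and $(1-\epsilon)\|X_n\|_p\le C_\epsilon^{1/p}M$.
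\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moments}]
By Theorem \ref{thm: jump} and the inequality $I_-\le I_+$, Lemma \ref{lem: moments} applies to $|\bar s_0|$ with $\mathcal I_n(x)=nI_-(x/n)$. The resulting norm is at least $cp^{1/3}n^{2/3}$, while $|s_0-\bar s_0|\le An^{2/3}$. This proves \eqref{eqn: main} for $s_0$.

By \eqref{eqn: upper-tail}, the lemma also applies to $F^+$ with $\mathcal I_n(x)=nJ(x/n)$. In particular, \eqref{eqn: rates} gives $\|F^+\|_p\ge c(n^{1/3}p^{2/3}+p)$. On the other hand, \eqref{eqn: domination} gives
\begin{equation}\label{eqn: negative}
\|F^-\|_p\le\|(\log Z_{n,t}-\mu(n,t))^-\|_p+Cp^{1/3}+Cn^{1/3}.
\end{equation}
By \eqref{eqn: ptp-norm}, this is $o(\|F^+\|_p)$, which proves \eqref{eqn: main} for $F$.

The explicit formulas follow by inserting \eqref{eqn: rates} into the last expression in \eqref{eqn: sup}. When $p=o(n)$, the limiting maximizer is $r=2/3$ for $F$ and $r=1/3$ for $s_0$. When $p/n\to\infty$, it is $r=1$ for both.

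Finally, let $p=o(n^2)$. The upper bound in \eqref{eqn: main-negative} follows from \eqref{eqn: negative}, \eqref{eqn: ptp-norm} and Stirling's formula. For the lower bound, apply \eqref{eqn: lower-tail} at $x=\sigma(4np)^{1/3}$ to get
\[\|F^-\|_p\ge x\,\PP(F\le-x)^{1/p}=xe^{-1/3+o(1)}.\qedhere\]
\end{proof}

\end{document}
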